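\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}

\newcommand{\fHe}{$^4$He$^*$}
\newcommand{\etal}{\textit{et al.}}
\newcommand{\rv}{r_{\rm vdW}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Three-body loss beyond zero range and the three-body parameter of ultracold $^4$He$^*$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Three-body loss in spin-polarized metastable helium has been taken as evidence for a universal three-body parameter (3BP), on the assumption that the range of the interaction can be neglected. We remove this assumption by solving the zero-energy three-boson problem analytically through third order in the effective-range expansion, for both signs of the scattering length $a$ and for arbitrary loss to deep dimers. The exact zero-range loss formula keeps its form and its $a^4$ prefactor. The range only shifts the three-body phase and replaces the Efimov exponent $s_0$ by an exponent fixed by two-body data. For $a>0$ this gives a ceiling on the loss coefficient that contains no three-body input. The solution reproduces in closed form two range coefficients previously obtained numerically. For $^4$He$^*$ the ceiling drops fivefold, to about $2\times10^{-27}$\,cm$^6$s$^{-1}$, one third of the measured value. Once range effects are included, no value of the 3BP accounts for the measurement. The corresponding indication in $^{168}$Yb disappears as well.
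\end{abstract}

\maketitle

\section{Introduction}

Three identical bosons with a large scattering length $a$ support a series of Efimov trimers, whose position is set by a three-body parameter (3BP) \cite{efimov,bh}. The 3BP is usually quoted as the scattering length $a_-$ of the first loss resonance. Near broad Feshbach resonances, $|a_-|$ is close to nine or ten times the van der Waals length $\rv=\frac12(mC_6/\hbar^2)^{1/4}$ \cite{berninger}, a regularity traced to a three-body barrier \cite{wang,naidon}.

Knoop \etal~\cite{knoop} proposed to test this universality in atoms whose scattering length is large without any tuning. They inserted the three-body loss coefficient of metastable triplet helium (\fHe) \cite{borbely} into the zero-range loss formula and obtained $|a_-|/\rv=2.3$ or $8.0$. The second value agrees with the alkali data. Their analysis assumes that range corrections are unimportant at $a=4.1\,\rv$, where the effective range $r_e$ is $0.44\,a$.

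The zero-range problem at threshold has been solved exactly \cite{macek,petrov,gogolin,mora}, and analytic work on it continues \cite{zwang}. Range corrections to the loss rate have been computed numerically. Effective field theory reaches second order for $a>0$ without deep dimers \cite{hlp}, and first order when $a$ is varied across a resonance \cite{pjp,jpp}. Model potentials \cite{mestrom} and coupled-channels methods \cite{kersbergen} treat specific interactions. Two results are closest to ours. Garrido, Gattobigio and Kievsky \cite{garrido} found empirically that calculated rates follow the zero-range curve if the phase is shifted and $a^4$ is replaced by $a_B^4$, where $\hbar^2/(ma_B^2)$ is the dimer binding energy. Ji, Braaten, Phillips and Platter \cite{jbpp} showed that the first-order shifts of the Efimov features are described by a 3BP that runs at a rate proportional to $r_e/a$.

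In this paper we derive the whole threshold loss curve in closed form through third order in the range, for both signs of $a$ and with deep dimers included. For a van der Waals interaction, third order is the last one at which the effective-range expansion exists. We use the result to bound the loss for all values of the 3BP, and we show that the \fHe\ measurement lies well above the bound. We then revisit the other systems considered in Ref.~\cite{knoop}.

\section{Three-body loss at finite range}
\label{sec:result}

If each recombination event removes three atoms, the loss coefficient, defined for a thermal gas by $\dot n=-L_3n^3$, is
\begin{equation}
L_3=3C_\pm\frac{\hbar a^4}{m},
\label{L3}
\end{equation}
where the subscript is the sign of $a$. We describe a pair of atoms by
\begin{equation}
k\cot\delta=-\frac1a+\frac{r_e}{2}k^2-vk^4 ,
\label{ere}
\end{equation}
and set $x=r_e/(2a)$ and $y=v/a^3$. These are of first and third order in $\rv/|a|$, respectively.

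We work in the standard effective-range theory \cite{bedaque,griesshammer,jpp}. Pairs scatter according to Eq.~(\ref{ere}), with $x$ and $y$ treated as perturbations. At zero energy, everything that happens when all three atoms are within the range of the forces enters through one complex reflection amplitude in the Efimov channel. We denote its modulus by $e^{-2\eta}$, with $\eta\ge0$, and its phase by $2\Phi$.

By the usual power counting, which we adopt, this description omits terms of fourth and higher order, up to logarithms. The van der Waals tail adds $d$-wave scattering and terms $k^3/a^2$ and $(k^4/a)\ln k$ in Eq.~(\ref{ere}) \cite{spruch}, all of relative order $(\rv/a)^4$. Short-distance coupling to the next hyperangular channel carries the power $4.465$.

Our main result is that, through third order,
\begin{align}
C_+&=C_{\rm s}+C_{\rm d},\nonumber\\
C_{\rm s}&=\cA\,\frac{\cos^2\Phi+\sinh^2\eta}{\sin^2\Phi+\sinh^2(\pi\nu+\eta)},\label{Cs}\\
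C_{\rm d}&=\cA\,\frac{\coth(\pi\nu)\sinh\eta\cosh\eta}{\sin^2\Phi+\sinh^2(\pi\nu+\eta)},\label{Cd}\\
C_-&=\cA\,\frac{\coth(\pi\nu)\sinh\eta\cosh\eta}{\sin^2\Phi+\sinh^2\eta}.\label{Cm}
\end{align}
Here $C_{\rm s}$ and $C_{\rm d}$ refer to the shallow and deep dimers. The constant
\begin{equation}
\cA=128\pi^2(4\pi-3\sqrt3)=9310.9
\end{equation}
receives no range correction. The exponent $\nu$ depends on two-body data alone. Let
\begin{equation}
\Omega(s)=1-\frac{8}{\sqrt3}\,\frac{\sin(\pi s/6)}{s\cos(\pi s/2)}
\label{Omega}
\end{equation}
and $u_k=1/\Omega(i\nu+k)$. Then $\nu$ is the root near $s_0=1.00624$ of
\begin{align}
\Omega(i\nu)=2\re\big[&xu_1+x^2u_1^2u_2+x^3u_1^2u_2^2(u_1+u_3)\nonumber\\
&+y\,u_1u_2(u_3+u_1^*)\big].
\label{nueq}
\end{align}
Its expansion, worked out in the Appendix, is
\begin{equation}
\nu=s_0+0.7057x+1.110x^2+2.535x^3+0.805y .
\label{nux}
\end{equation}
At zero range $\nu=s_0$ and $\Phi=s_0\ln|a/a_-|$. Equations (\ref{Cs})--(\ref{Cm}) then reduce to the known exact expressions \cite{macek,petrov,gogolin,mora,bh2}, of which the formulas in Ref.~\cite{knoop} are approximations.

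With $Y=\pi\nu+\eta$, the sum of Eqs.~(\ref{Cs}) and (\ref{Cd}) can be written as
\begin{equation}
C_+=\cA\left[\frac{\coth(\pi\nu)\sinh Y\cosh Y}{\sin^2\Phi+\sinh^2Y}-1\right],
\label{Cp}
\end{equation}
because $\coth(\pi\nu)\cosh Y-\sinh Y=\cosh\eta/\sinh(\pi\nu)$. The fraction is at most $\coth(\pi\nu)\coth Y\le\coth^2(\pi\nu)$. Hence, for every $\Phi$ and every $\eta\ge0$,
\begin{equation}
C_+\le C_{\max}=\frac{128\pi^2(4\pi-3\sqrt3)}{\sinh^2(\pi\nu)},
\label{ceiling}
\end{equation}
with equality at $\eta=\sin\Phi=0$. The zero-range value is the familiar $67.1$. Since $C_{\max}$ depends exponentially on $\nu$, a modest positive effective range lowers it strongly.

For $a>0$ it is useful to expand instead in $w=\ln(a/a_B)$. The dimer pole of Eq.~(\ref{ere}) satisfies $e^w=1+xe^{2w}+ye^{4w}$, so that $x=w-\frac32w^2+\frac76w^3-y$ through third order. Equation (\ref{nux}) becomes
\begin{equation}
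\nu=s_0+0.7057w+0.051w^2+0.028w^3+0.099y .
\label{nuw}
\end{equation}
The higher coefficients are now small, and $\nu$ is essentially fixed by the scattering length and the binding energy.

\section{Derivation of the loss formula}
\label{sec:derivation}

We extend the contour-integral method developed for zero range in Refs.~\cite{macek,petrov,gogolin,mora}. The range turns the two-term difference equation of that method into a longer recurrence. We will not need its solution explicitly, because the loss rate follows from the location of its zeros and poles. We set $\hbar=m=1$. Every statement in this section is meant order by order in the range, through third order.

\emph{Integral equation.} In the center-of-mass frame, the zero-energy wave function with unit incident amplitude is
\begin{equation}
\Psi=(2\pi)^6\delta(\mathbf k_1)\delta(\mathbf k_2)
+\frac{\sum_iF(\mathbf k_i)}{\frac12\sum_ik_i^2},
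\label{Psi}
\end{equation}
with $F(\mathbf p)=-4\pi a(2\pi)^3\delta(\mathbf p)+f(p)$. The function $f$ obeys the Skorniakov--Ter-Martirosian equation \cite{stm} with the pair amplitude of Eq.~(\ref{ere}):
\begin{align}
&\Big(\kappa-\frac1a-\frac{r_e}{2}\kappa^2-v\kappa^4\Big)f(p)=-\frac{32\pi^2a}{p^2}\nonumber\\
&\qquad+\frac2\pi\int_0^\infty\! dq\,\frac qp\ln\frac{p^2+pq+q^2}{p^2-pq+q^2}\,f(q).
\label{stm}
\end{align}
Here $\kappa=\sqrt3p/2$, and $\kappa\to\kappa-i0$ selects an outgoing dimer. We put $t=\ln(\kappa|a|)$, $g=\kappa^2f/(24\pi^2a^2)$ and $\epsilon={\rm sgn}\,a$. Then
\begin{equation}
\hat\Omega g=\epsilon\big[e^{-t}(g-1)+(xe^t+ye^{3t})g\big],
\label{geq}
\end{equation}
where
\begin{equation*}
\hat\Omega g(t)=g(t)-\frac{4}{\sqrt3\pi}\int_{-\infty}^{\infty}\! d\tau\,
\ln\frac{2\cosh\tau+1}{2\cosh\tau-1}\;g(t+\tau).
\end{equation*}
For $|\re s|<1$ one has $\hat\Omega e^{st}=\Omega(s)e^{st}$. The range terms generate growing functions $t^je^{(k\pm is_0)t}$, on which $\hat\Omega$ is defined by continuing this relation in $s$. This is the usual renormalization: the discarded pieces are polynomials in $p^2$ in Eq.~(\ref{stm}), which three-body contact terms cancel.

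The function $\Omega$ is even and has simple poles at the odd integers. It tends to 1 exponentially as $|\im s|\to\infty$. Its zeros are $\pm is_0$, which are simple, and the real numbers $\pm4,\pm4.465,\dots$ \cite{efimov,bh}. We will need
\begin{equation}
\Omega(0)=-\frac{4\pi-3\sqrt3}{3\sqrt3},\qquad
\mathop{\rm Res}_{s=1}\Omega=\frac{8}{\sqrt3\pi}.
\label{values}
\end{equation}

The loss rate is read off at small $p$. A constant term $f_0$ in $f$ enters Eq.~(\ref{Psi}) as a point source of strength $3f_0$ in the six-dimensional relative space. Its interference with the incident wave gives an absorbed flux $6\im f_0$. The more singular terms of $f$ are real and carry no flux. In a thermal gas the factor $3!$ from symmetrization cancels the $1/3!$ from counting triples, so
\begin{equation}
C_\pm=6\,a^{-4}\im f_0 .
\label{optical}
\end{equation}

\emph{Difference equation.} We first construct a solution of
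\begin{equation}
\Omega(s)G(s)=G(s+1)+xG(s-1)+yG(s-3).
\label{rec}
\end{equation}
Suppose $\lambda$ is analytic in a strip around $\re s=c$ and equals $\lambda_\infty+O(|s|^{-2})$ there. For $c<\re s<c+1$ define
\begin{equation*}
T_c\lambda(s)=\lambda_\infty s+\frac1{2i}\int_{c-i\infty}^{c+i\infty}\!\!
[\lambda(u)-\lambda_\infty]\cot\pi(u-s)\,du .
\end{equation*}
The values of the integral on the two edges of this strip differ by the residue at $u=s$. Therefore $T_c\lambda(s+1)-T_c\lambda(s)=\lambda(s)$, and this relation continues $T_c\lambda$ to both sides. The integral tends to constants as $\im s\to\pm\infty$.

The function $M(s)=\Omega(s)(s^2-1)/(s^2+s_0^2)$ is analytic and nonzero for $|\re s|<3$. It is positive on the imaginary axis and equals $1+O(|s|^{-2})$. Thus $N=\exp(T_0\ln M)$ satisfies $N(s+1)=M(s)N(s)$. It is analytic for $|\re s|<4$ and nonzero for $-3<\re s<4$. A zero-range solution of Eq.~(\ref{rec}) is then
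\begin{equation}
G^{(0)}(s)=N(s)\frac{\Gamma(s+is_0)\Gamma(s-is_0)}{\Gamma(s+1)\Gamma(s-1)}.
\end{equation}

At finite range, Eq.~(\ref{rec}) holds if the ratio $\Lambda(s)=G(s+1)/G(s)$ obeys
\begin{equation*}
\Lambda(s)=\Omega(s)-\frac{x}{\Lambda(s-1)}-\frac{y}{\Lambda(s-1)\Lambda(s-2)\Lambda(s-3)}.
\end{equation*}
We solve this by iteration and put $\lambda=\ln(\Lambda/\Omega)$. The term of order $n$ in $\lambda$ is a polynomial in $1/\Omega(s-k)$, $0\le k\le n$. In the strip $n-4<\re s<4$ its only poles are therefore $\pm is_0+k$ with $0\le k\le n$. For $n\le3$ it is analytic in $3<\re s<4$, and we may define
\begin{equation}
G=G^{(0)}\exp(T_{7/2}\lambda).
\end{equation}
This function solves Eq.~(\ref{rec}), is real for real $s$, and grows at most polynomially along vertical lines. Continuing $T_{7/2}\lambda$ to the left gives two properties of the order-$n$ term of $G$ in the strip $n-4<\re s<4$:
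\begin{itemize}
\item[(i)] its only poles are at $\pm is_0+k$, with integer $k\le n$;
\item[(ii)] it vanishes at $s=0$ and $s=1$, and has at least double zeros at the negative integers.
\end{itemize}
The values $G'(0)$ and $G(2)$ are nonzero at leading order.

Now let $s\to0$ and $s\to1$ in Eq.~(\ref{rec}). By (ii) the terms with $x$ and $y$ drop out in both limits. We obtain $G'(1)=\Omega(0)G'(0)$ and $G(2)=8G'(1)/(\sqrt3\pi)$, so that
\begin{equation}
\frac{G(2)}{G'(0)}=-\frac{8(4\pi-3\sqrt3)}{9\pi},
\label{ratio}
\end{equation}
independently of the range. This ratio is the coefficient of the well-known $a^4\ln p$ term in three-boson scattering \cite{wu,tan}.

\emph{Scattering solution.} Let $\chi=0$ for $a<0$ and $\chi=\pi$ for $a>0$. For a complex constant $z$, define
\begin{equation}
Q(s)=e^{i\chi s}\,\frac{\cos\pi s+z\sin\pi s}{\sin^2\pi s},
\end{equation}
which satisfies $Q(s+1)=\epsilon Q(s)$. We claim that
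\begin{equation}
g(t)=\int_\Gamma\frac{ds}{2\pi i}\,\hat g(s)e^{st},\qquad
\hat g=-\frac{\pi^2GQ}{G'(0)},
\label{sol}
\end{equation}
solves Eq.~(\ref{geq}). The contour $\Gamma$ consists of the upward line $\re s=-\frac12$ and small counterclockwise circles around $\pm is_0+k$, $k=0,\dots,3$. For $a<0$ the integral converges for $|\im t|<\pi$. For $a>0$ it converges for $-2\pi<\im t<0$, and its boundary value obeys the outgoing prescription $\kappa-i0$.

The operator $\hat\Omega$ multiplies the integrand by $\Omega(s)$. By Eq.~(\ref{rec}),
\begin{equation*}
\Omega(s)\hat g(s)=\epsilon\,[\hat g(s+1)+x\hat g(s-1)+y\hat g(s-3)].
\end{equation*}
In each term we shift the integration variable and move the contour back to $\Gamma$. By (i), the circles account for all complex poles. In the first term the line crosses $s=0$, where $\hat g$ has residue $-1$, and we obtain $e^{-t}(g-1)$. The second term needs $\hat g$ through second order on $[-\frac32,-\frac12]$, and the third needs it at leading order on $[-\frac72,-\frac12]$. On these intervals (ii) cancels the double poles of $Q$, so the two terms give $xe^tg$ and $ye^{3t}g$. This proves the claim.

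\emph{Small momenta.} For $t\to-\infty$ we move the line to the right, past $s=0$, 1 and 2:
\begin{align}
g={}&1+\epsilon\,\Omega(0)e^t\nonumber\\
&+\frac{G(2)}{G'(0)}\Big[t+\frac{G'(2)}{G(2)}+i\chi+\pi z\Big]e^{2t}+o(e^{2t}).
\end{align}
Only $i\chi+\pi z$ can be complex. Equations (\ref{optical}) and (\ref{ratio}) give
\begin{equation}
C_\pm=-\cA\,(\chi/\pi+\im z).
\label{Cz}
\end{equation}

\emph{Large momenta.} For $t\to+\infty$ the line integral is $O(e^{-t/2})$ and only the circles remain. We now show that the multiple poles inside them are the expansions of simple poles at $\pm i\nu+k$.

Let $S_k$ denote $G(s+k)$ modulo functions regular at $s=is_0$. Write $u_k=1/\Omega(s+k)$, which is regular there for $k\ne0$. Equation (\ref{rec}) gives
\begin{align}
\Omega S_0&=S_1+xS_{-1}+yS_{-3},\label{S0}\\
S_k&=u_k(S_{k+1}+xS_{k-1}+yS_{k-3}),\quad k\ne0.\label{Sk}
\end{align}
By (i), $S_k$ is of order $k$ or higher for $k>0$. Each use of Eq.~(\ref{Sk}) either raises the index or costs a power of the range. Repeated substitution therefore terminates and gives $S_k=c_k(s)S_0$ with regular $c_k$. In particular,
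\begin{align*}
c_1={}&xu_1+x^2u_1^2u_2+x^3u_1^2u_2^2(u_1+u_3)\\
&+yu_1(u_2u_3+u_2u_{-1}+u_{-1}u_{-2}),\\
xc_{-1}={}&xu_{-1}+x^2u_{-1}^2u_{-2}+x^3u_{-1}^2u_{-2}^2(u_{-1}+u_{-3}),\\
yc_{-3}={}&yu_{-1}u_{-2}u_{-3}.
\end{align*}
Equation (\ref{S0}) says that $\Delta(s)G(s)$ is regular at $is_0$, where $\Delta=\Omega-c_1-xc_{-1}-yc_{-3}$.

Since $\Omega$ has a simple zero at $is_0$, $\Delta$ equals $s-i\nu$ times an invertible series, where $\Delta(i\nu)=0$. On the imaginary axis $u_{-k}=u_k^*$, so this condition is the real equation (\ref{nueq}). It follows that $(s-i\nu)G(s)$ is regular. Thus $G$ has a simple pole at $i\nu$, with some residue $\rho$, and one at $-i\nu$, with residue $\rho^*$. The circles give
\begin{equation}
g\simeq A_+\psi(t)+A_-\psi^*(t),
\end{equation}
where $\psi=e^{i\nu t}[1+\sum_{k=1}^3c_k(i\nu)\,\epsilon^ke^{kt}]$ and
\begin{equation}
\frac{A_-}{A_+}=\frac{\rho^*Q(-i\nu)}{\rho\,Q(i\nu)}
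=\frac{\rho^*}{\rho}\,e^{2\chi\nu}\,\frac{1-iz\tanh\pi\nu}{1+iz\tanh\pi\nu}.
\label{Aratio}
\end{equation}

\emph{Three-body boundary condition.} The wave $\psi$ travels towards small hyperradius, and $\psi^*$ is its time reverse. The inward current is therefore proportional to $|A_+|^2-|A_-|^2$. Short-distance physics fixes $A_-/A_+$ \cite{danilov,bh}, and we define $\Phi$ and $\eta$ by
\begin{equation}
\frac{A_-}{A_+}=-\frac{\rho^*}{\rho}\,e^{2i\Phi-2\eta}.
\label{bc}
\end{equation}
Comparison with Eq.~(\ref{Aratio}) gives
\begin{equation}
z=\coth(\pi\nu)\cot[\Phi+i(\eta+\chi\nu)].
\label{z}
\end{equation}
This is the only solution. At the lowest order at which two solutions differed, their difference would solve the homogeneous zero-range problem with the same boundary conditions. That problem has no nonzero solution \cite{mora}, except when a trimer lies exactly at threshold.

We insert Eq.~(\ref{z}) into Eq.~(\ref{Cz}) and use
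\begin{equation*}
\im\cot(\Phi+iY)=-\frac{\sinh Y\cosh Y}{\sin^2\Phi+\sinh^2Y}.
\end{equation*}
This gives Eq.~(\ref{Cm}) for $\chi=0$ and Eq.~(\ref{Cp}) for $\chi=\pi$.

It remains to separate the two product channels for $a>0$. The dimer pole of $g$ arises from $\im s\to-\infty$, where $Q\to-2(1-iz)$. Hence $C_{\rm s}$ equals
\begin{equation}
|1-iz|^2=\frac{\cos^2\Phi+\sinh^2\eta}{\sinh^2(\pi\nu)\,[\sin^2\Phi+\sinh^2(\pi\nu+\eta)]}
\label{shallow}
\end{equation}
times a factor independent of $\Phi$ and $\eta$. At $\eta=0$ all loss goes into the shallow dimer, so the factor is $\cA\sinh^2(\pi\nu)$. This gives Eq.~(\ref{Cs}), and Eq.~(\ref{Cd}) follows by subtraction.

\section{Tests of the loss formula}

\emph{Dimer flux.} For $y=0$ we can obtain $C_{\rm s}$ directly from the outgoing wave, without Eq.~(\ref{optical}). As $\im s\to-\infty$, $G\to G_\infty(a_B/a)^s$. Then $f$ has a pole at $p_d=2/(\sqrt3a_B)$, with a residue of modulus
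\begin{equation*}
Z=24\pi^3a^2a_B^2\,p_d\,|1-iz|\,|G_\infty/G'(0)|.
\end{equation*}
The dimer function with tail $e^{-r/a_B}/(4\pi r)$ has squared norm $(a_B-r_e)/(8\pi)$. The fragments separate with speed $3p_d/2$, in three arrangements. The flux is thus $9p_d^3Z^2(a_B-r_e)/(16\pi^2)$, or
\begin{equation}
C_{\rm s}=384\sqrt3\,\pi^4|1-iz|^2\,\frac{W_\infty}{G'(0)^2},
\label{flux}
\end{equation}
where $W_\infty=(1-r_e/a_B)|G_\infty|^2$.

Consider $W(s)=G(s+1)G(-s)-xG(s)G(-s-1)$. By Eq.~(\ref{rec}) it is even and has period 1. It tends to $W_\infty$ at $\pm i\infty$ and behaves as $-\Omega(0)G'(0)^2s^2$ near zero. Its poles at $\pm i\nu$ are simple, because $c_1(i\nu)=xc_{-1}(-i\nu)$. Liouville's theorem gives
\begin{equation*}
W(s)=\frac{W_\infty\sin^2\pi s}{\sin^2\pi s+\sinh^2\pi\nu},
\end{equation*}
and hence $W_\infty/G'(0)^2=-\Omega(0)\sinh^2(\pi\nu)/\pi^2$. With Eqs.~(\ref{values}) and (\ref{shallow}), Eq.~(\ref{flux}) reproduces Eq.~(\ref{Cs}), including the constant $\cA$.

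\emph{Positions of the Efimov features.} Ji \etal~\cite{jbpp} found that, at first order, the $n$th resonance ($-$) and the $n$th loss minimum ($+$) are shifted by $(J_\mp-n\sigma)r_e$. Their numerical results are $\gamma=0.351$ for the running of the 3BP, $\sigma=\pi\gamma/s_0=1.095$, and $J_+-J_-=0.548$. They note that an earlier analytic expression for $\gamma$ \cite{jpp} is within 5\% of this value.

Suppose that the short-distance reflection amplitude is smooth in $1/a$. Since $\psi\propto(\kappa|a|)^{i\nu}$, Eq.~(\ref{bc}) then gives $\Phi=\nu\ln(|a|/b)+jr_e/a$ at first order, with the same constants $b$ and $j$ for both signs of $a$. Write $\nu=s_0(1+\gamma r_e/a)$. The solutions of $\Phi=\mu\pi$ are
\begin{equation}
a=\pm b\,e^{\mu\pi/s_0}-(\mu\pi\gamma+j)\,r_e/s_0 .
\end{equation}
Resonances correspond to $\mu=n$, and minima to $\mu=n-\frac12$. Equation (\ref{nueq}) therefore gives
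\begin{equation}
\gamma=\frac{\re[1/\Omega(1+is_0)]}{is_0\,\Omega'(is_0)}=0.3507,
\end{equation}
together with $\sigma=1.0948$ and $J_+-J_-=\sigma/2=0.5474$. All three agree with Ref.~\cite{jbpp} to within one unit in the last digit quoted there.

\emph{Height of the loss curve.} Equations (\ref{ceiling}) and (\ref{nuw}) give
\begin{equation}
C_{\max}\,a^4=67.1\,a_B^4\,[1-0.45w+O(w^2)].
\end{equation}
This explains the empirical substitution $a\to a_B$ of Ref.~\cite{garrido} and supplies its leading correction. The substitution works because $2\pi\coth(\pi s_0)\times0.7057=4.45$ happens to be close to 4.

\section{Reanalysis of three-body loss in \fHe}

The measured coefficient is $L_3=6.5(0.4)_{\rm stat}(0.6)_{\rm sys}\times10^{-27}$\,cm$^6$s$^{-1}$ \cite{borbely}. The scattering length is $141.96(9)\,a_0$, and the last bound state lies $h\times91.35(6)$\,MHz below threshold \cite{moal}. Thus $3\hbar a^4/m=1.516\times10^{-28}$\,cm$^6$s$^{-1}$. Adding the errors in quadrature, we find
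\begin{equation}
C_+^{\rm exp}=42.9\pm4.8 .
\end{equation}
This is below 67.1, which is why the zero-range formula has two solutions.

The binding energy gives $a_B=99.36\,a_0$ and $w=0.3568$. For the effective range we use the van der Waals expression \cite{gao98,flambaum}
\begin{equation}
r_e=2.918\,\bar a\,[1-2\bar a/a+2(\bar a/a)^2],
\label{re}
\end{equation}
with $\bar a=0.956\,\rv$ and $\rv=34.96\,a_0$. This gives $r_e=62.4\,a_0$ and $x=0.220$. The dimer pole then requires $y=-0.005$. In Eq.~(\ref{nuw}) these estimates enter only through the last term, which is $-0.0005$.

\begin{table}
\caption{Exponent and ceiling for \fHe\ at successive orders. The measured value is $C_+=42.9\pm4.8$.\label{tabHe}}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 &\multicolumn{2}{c}{Expansion in $x$}&\multicolumn{2}{c}{Expansion in $w$}\\
Order&$\nu$&$C_{\max}$&$\nu$&$C_{\max}$\\
\hline
0&1.006&67.1&1.006&67.1\\
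1&1.161&25.3&1.258&13.8\\
2&1.215&18.0&1.265&13.2\\
3&1.238&15.6&1.265&13.1\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tabHe} shows the results. In both expansions the ceiling is below the measurement from first order onward, and each further order lowers it. The expansion in $w$ settles quickly and gives
\begin{equation}
L_3\lesssim2.0\times10^{-27}\ {\rm cm^6s^{-1}} .
\end{equation}
The expansion in $x$ gives $2.4\times10^{-27}$\,cm$^6$s$^{-1}$. The measurement exceeds these values by factors of 3.3 and 2.7, in both cases by more than five times its quoted uncertainty. The two solutions of Ref.~\cite{knoop} therefore disappear, and no choice of $\eta$ restores them.

We have no rigorous bound on the omitted orders, but we can estimate them. The two third-order values of $\nu$ differ by 0.03, and a fourth-order term of natural size is $(r_e/a)^4\approx0.04$. Such a shift changes the ceiling by about 25\%. Reaching the measured value requires $\nu\le1.077$, a downward shift of 0.16 to 0.19. The empirical rule of Ref.~\cite{garrido}, extrapolated to \fHe, gives a maximum of 16, close to our values.

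At least one ingredient of the original interpretation must therefore fail. Secondary collisions could raise the number of atoms lost per event \cite{zaccanti}, but eight to ten would be needed. The conversion from condensate decay to $L_3$ depends on the density calibration and on quantum depletion \cite{sirjean}, although an earlier measurement also gave a large value, $9(3)\times10^{-27}$\,cm$^6$s$^{-1}$ \cite{tychkov}. Finally, recombination outside the Efimov channel could be much stronger than power counting suggests. We cannot decide among these possibilities. In each case the measured $L_3$ is not the quantity that the Efimov loss formula relates to the 3BP.

\section{Other systems}

Table~\ref{tabOther} applies Eq.~(\ref{ceiling}) to the other systems with $a>0$ discussed in Ref.~\cite{knoop}. We obtain $a_B$ from the van der Waals relation \cite{gao04}
\begin{equation}
(a-\bar a)^2/a_B^2=1+0.918\,q-0.947\,q^2,
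\end{equation}
where $q=\bar a/(a-\bar a)$. For \fHe\ it reproduces $a/a_B$ to better than 0.1\%. We use Eq.~(\ref{nuw}) without the small term in $y$.

\begin{table}
\caption{Ceilings for other systems with a potential resonance. The values of $a$ and $\rv$ are those quoted in Ref.~\cite{knoop}, and $L_3^{\max}$ is in cm$^6$s$^{-1}$.\label{tabOther}}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 &$a/a_0$&$\rv/a_0$&$\nu$&$C_{\max}$&$L_3^{\max}$\\
\hline
Cs (triplet)&2440&101&1.047&52&$2.1\times10^{-23}$\\
$^{86}$Sr&798&75&1.101&37&$2.6\times10^{-25}$\\
$^{168}$Yb&252&78&1.34&8.4&$3.0\times10^{-28}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For $^{168}$Yb the reported upper limit is $8.6(1.5)\times10^{-28}$\,cm$^6$s$^{-1}$ \cite{sugawa}. Reference \cite{knoop} inferred a 3BP between 8 and 11 van der Waals lengths from this value and from half of it. Both inputs exceed our ceiling, although the truncation error is larger here than for \fHe. An upper limit above the ceiling does not conflict with the theory, but it does not constrain the 3BP.

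For $^{86}$Sr the upper limit $6(3)\times10^{-24}$\,cm$^6$s$^{-1}$ \cite{stellmer} already exceeded the zero-range maximum. This isotope is nevertheless a good candidate for a test, since $r_e/a\approx0.2$ makes the omitted orders small while the ceiling is almost halved. Even for Cs, at $a=24\,\rv$, the reduction is 23\%.

Negative scattering lengths behave differently, because $\nu$ enters the prefactor of Eq.~(\ref{Cm}) only through $\coth(\pi\nu)$. At $a\approx-10\,\rv$, Eqs.~(\ref{nux}) and (\ref{re}) give $\nu\approx0.90$, which changes that factor by 0.3\%. The alkali values of $a_-$ are read from resonance positions and are not affected by our result.

\section{Conclusions}

We have obtained the threshold three-body loss of identical bosons in closed form through third order in the effective-range expansion. Apart from a shift of the three-body phase, the entire range correction is the replacement of $s_0$ by an exponent $\nu$ determined by two-body data. For $a>0$ this gives a ceiling on the loss that is independent of the 3BP and of the inelasticity, and that falls exponentially with $\nu$.

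For \fHe\ the measured loss is about three times the ceiling. Its agreement with the alkali 3BP depended on neglecting the range. This does not imply that the 3BP of \fHe\ is nonuniversal, and we do not obtain a new value for it. A measurement in a dilute thermal sample, where secondary collisions and depletion are negligible, should give $L_3\lesssim2\times10^{-27}$\,cm$^6$s$^{-1}$ if the loss is governed by Efimov physics.

\appendix*
\section{Expansion of the exponent}

Write Eq.~(\ref{nueq}) as $\omega(\nu)=xP_1+x^2P_2+x^3P_3+yP_y$, with $\omega(\nu)=\Omega(i\nu)$. Here primes denote $d/d\nu$ at $\nu=s_0$. Equation (\ref{Omega}) gives
\begin{gather*}
\omega'=1.35279,\quad \omega''=-1.53164,\quad \omega'''=0.1630,\\
u_1=0.47732+0.54767i,\quad u_1'=0.8850+0.0884i,\\
u_2=0.54489+0.04831i,\quad u_2'=0.3340+0.0403i,\\
u_3=0.62348-0.34501i,\quad u_1''=0.0058-1.5658i.
\end{gather*}
Hence
\begin{gather*}
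P_1=0.95465,\quad P_1'=1.7700,\quad P_1''=0.0117,\\
P_2=-0.1291,\quad P_2'=0.6232,\\
P_3=-0.1683,\quad P_y=1.0883.
\end{gather*}
Inserting $\nu=s_0+d_1x+d_2x^2+d_3x^3+d_yy$ and collecting orders, we find
\begin{align*}
\omega'd_1={}&P_1,\qquad \omega'd_y=P_y,\\
\omega'd_2={}&P_2+P_1'd_1-\tfrac12\omega''d_1^2,\\
\omega'd_3={}&P_3+P_2'd_1+P_1'd_2+\tfrac12P_1''d_1^2\\
&-\omega''d_1d_2-\tfrac16\omega'''d_1^3 .
\end{align*}
The solution is $d_1=0.70569$, $d_2=1.1098$, $d_3=2.5346$ and $d_y=0.8045$.

\end{document}
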